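\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sX}{\mathsf X}
\newcommand{\sE}{\mathsf E}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
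\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

\title[Obstructions at the closed point]{Obstructions to lim
Cohen--Macaulay sequences at the closed point in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C14; Secondary 13A35, 13D22, 13H10, 14B05}
\keywords{lim Cohen--Macaulay sequences, mixed characteristic,
punctured spectrum, Frobenius, rational singularities}

\begin{document}
\begin{abstract}
Anghel and Chindea showed that a complete local domain of mixed
characteristic need not have a lim Cohen--Macaulay sequence, even in
the weak sense. Their examples inherit this failure from a localization
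that contains $\QQ$. We show that it can occur at the closed point
alone. For every prime $p$ and every $D\ge4$ we construct a complete
normal local domain of dimension $D$, of mixed characteristic and with
residue field $\ol{\mathbf F}_p$, which has no weakly lim
Cohen--Macaulay sequence, although it is Cohen--Macaulay on the
punctured spectrum and has only finitely many singular primes. The ring
can be chosen quasi-Gorenstein, so that all its proper localizations are
Gorenstein. Alternatively, its generic fibre can be chosen to have
rational singularities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Lim Cohen--Macaulay sequences, due to Bhatt, Hochster and Ma
\cite{BHM,Ho}, replace one maximal Cohen--Macaulay module by a sequence
of modules with asymptotically negligible higher Koszul homology. Let
$(R,\mm)$ be a local ring with a system of parameters $\xx$. For a finite
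module $M$, write $\nu_R(M)$ for its minimal number of generators and put
\[
 \chi_1(\xx;M)=\sum_{i\ge1}(-1)^{i-1}\ell\,\HH_i(\xx;M).
\]
Finite modules $M_j$ of dimension $\dim R$ form a \emph{lim
Cohen--Macaulay} sequence if $\ell\,\HH_i(\xx;M_j)=o(\nu_R(M_j))$ for
all $i\ge1$. They form a \emph{weakly lim Cohen--Macaulay} sequence if
merely $\chi_1(\xx;M_j)=o(\nu_R(M_j))$. Neither condition depends on
$\xx$ \cite[Theorem~4.6]{BHM}, \cite[Proposition~2.6]{Ma}.

Hochster conjectured that such sequences exist over complete local
domains of mixed characteristic with algebraically closed residue field
\cite[Conjectures~5.2 and~13.1]{Ho}. Anghel and Chindea gave
counterexamples in every dimension at least four, first for the ordinary
condition \cite[Theorem~1.4(b)]{AC1} and then for the weak one
\cite[Theorem~C]{AC2}. Their rings are integral models of complex
counterexamples, with formal variables adjoined. Each has a prime of
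residue characteristic zero at which the localization already has no
such sequence. In particular, the non-Cohen--Macaulay locus has positive
dimension \cite[Remark~7.6]{AC1}. Since the sequences do exist over
$F$-finite rings of characteristic $p$ \cite[Theorem~5.4]{BHM}, one
might hope that the conjectures hold when $R[1/p]$ is Cohen--Macaulay,
or at least when the whole punctured spectrum is. We show that they do
not.

Throughout, $p$ is a prime, $\Bbbk=\ol{\mathbf F}_p$, and $W$ is the
ring of Witt vectors of $\Bbbk$. For rings, schemes and sheaves over
$W$, a bar denotes reduction modulo $p$. We write $F$ for the absolute
Frobenius and $q=p^e$, with $e\ge1$. We fix an embedding of an algebraic
closure of $W[1/p]$ into $\CC$.

\subsection{Counterexamples with Cohen--Macaulay punctured spectrum}

\begin{theorem}[Failure at the closed point alone]\label{main}
For every prime $p$ and every $D\ge4$ there is a complete normal local
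domain $(R,\mm)$ of dimension $D$ and mixed characteristic $(0,p)$, with
residue field $\ol{\mathbf F}_p$, with the following properties.
\begin{enumerate}
\item $R$ admits no weakly lim Cohen--Macaulay sequence.
\item $R_\pp$ is Cohen--Macaulay for every prime $\pp\ne\mm$.
\item $R_\pp$ is regular, except for $\pp=\mm$ and for finitely many
primes of height $D-1$ that do not contain $p$.
\end{enumerate}
In addition, one can arrange either one of the following.
\begin{enumerate}[resume]
\item The canonical module of $R$ is free. In particular, $R_\pp$ is
Gorenstein for every $\pp\ne\mm$.
\item $R[1/p]$ has rational singularities.
\end{enumerate}
\end{theorem}

By (a), $R$ has no lim Cohen--Macaulay sequence and no small
Cohen--Macaulay module. By (b), its non-Cohen--Macaulay locus is a single
point, which is the smallest possible for a counterexample. Thus neither
the punctured spectrum being Gorenstein nor the generic fibre having
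rational singularities suffices for existence.

\subsection{The obstruction for Frobenius covers}
By a \emph{cone of relative dimension $m$} we mean a finitely generated
normal graded domain $T=\bigoplus_{j\ge0}T_j$ over $T_0=W$ such that
$U=\Spec T\setminus V(I)$ is smooth of relative dimension $m$ over $W$,
where $I=T_+\ne0$. Let $\widehat T$ be the completion of $T$ at $(p,I)$.
A \emph{Frobenius cover of level $q$} of $T$ is a finite extension of
local domains $\widehat T\subset R$ for which there are an element
$\pi\in R$ and a ring homomorphism $\psi\colon\ol T\to R/\pi R$ with
\begin{equation}\label{eq:cover}
 \pi^q=p,\qquad \psi(x^q)=x\bmod\pi R\quad\text{for all }x\in\ol T.
\end{equation}

\begin{theorem}[Frobenius criterion]\label{criterion}
For every $m\ge3$ there is a cone $T$ of relative dimension $m$ such
that $T[1/p]$ is Cohen--Macaulay and no Frobenius cover of $T$ of
sufficiently large level admits a weakly lim Cohen--Macaulay sequence.
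One can choose $T$ so that $\omega_{U/W}$ is trivial, or so that
$T[1/p]$ has rational singularities.
\end{theorem}

Proposition~\ref{cover} gives normal Frobenius covers of arbitrarily
large level with no new singularities on the punctured spectrum.
Theorem~\ref{main} follows from these two results.

\subsection{Strategy of proof}
Suppose for orientation that $m=3$ and that $M$ is a maximal
Cohen--Macaulay module over a Frobenius cover of level $q$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{The cone.} We construct $T$ together with a finite
$T$-algebra $C$ whose complexification is an algebra over a complex
counterexample $B$. On $U$, the algebra $C$ is a sum of line bundles
that are close to being torsion.
\item \emph{The special fibre.} By \eqref{eq:cover}, the $\ol T$-module
$M/\pi M$ is a Frobenius pushforward. Hence $q$-th roots of parameters
act on $\Ext^1_T(C,M/\pi M)$. Step (1) implies that small fractional
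powers of the parameters annihilate this module. Its length is therefore
small compared with the multiplicity of $\Hom_T(C,M/\pi M)$.
\item \emph{The generic fibre.} By semicontinuity,
$\Ext^1_T(C,M)[1/p]$ is small too. This makes $\Hom_T(C,M)[1/p]$ nearly
Cohen--Macaulay, which the estimate of \cite{AC2} for $B$ forbids.
\end{enumerate}
For a weak sequence, the individual Koszul homology and Ext modules may
be large. We therefore carry out steps (2) and (3) in an abelian category
in which the sequence becomes a single Cohen--Macaulay object. For $m>3$
the algebra $C$ is supported in codimension $m-3$, and the Ext indices
shift accordingly.

\subsection{Related work and organization}
Signature obstructions to Cohen--Macaulay modules were found for graded
modules in \cite{An}, for complete local rings in \cite{Ch,OAI}, and for
asymptotic sequences in \cite{AC1,AC2}. See \cite[Introduction]{AC1} for
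the history, including the earlier conditional statements and arithmetic
transfer in a record contributed by A.~Jiang. From these papers we use
one surface and the finite-order estimate of \cite{AC2}, recalled as
Theorem~\ref{input}. The earlier arithmetic transfer carries a sequence
to a localization of the generic fibre. For our rings this gives no
contradiction, because all those localizations are Cohen--Macaulay.

Our cones are instances of Demazure's construction \cite{De,Wa1}.
Producing a factorization of Frobenius by adjoining $p$-power roots and
normalizing is a finite-level form of a familiar operation in perfectoid
theory; compare \cite{BS}. No perfectoid result is used. Categories of
sequences modulo negligible ones also occur in the recent work on
Serre's positivity conjecture \cite{OAI2}.

Section~\ref{sec:cones} constructs $T$ and $C$, and
Section~\ref{sec:covers} constructs the covers.
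Section~\ref{sec:objects} contains the homological algebra.
Section~\ref{sec:proofs} proves the two theorems, and
Section~\ref{sec:scope} discusses their scope.

\section{The cones}\label{sec:cones}

This section recalls the complex obstruction and constructs the rings
$T$ and $C$. Regular sequences are always understood in the weak sense,
so the final quotient may be zero.

\subsection{The obstruction at finite order}
Let $\Sigma$ be the blow-up of $\PP^2_W$ at the three coordinate points
and at $(1:1:1)$. The four exceptional curves and the strict transforms
of the six lines through two of these points form a relative simple
normal crossings divisor $L_1+\dots+L_{10}$. Let $\Pi$ be three times
the total transform of one of the six lines, minus the four exceptional
curves. It is a very ample anticanonical divisor supported on
$\sum L_i$. Choose primitive linear equations of the six lines, and let
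$\phi_1,\dots,\phi_5$ be the ratios of five of them to the sixth.

Let $Y$ be the normalization of $\Sigma_\CC$ in the field obtained by
adjoining all the $\phi_i^{1/6}$, and let $H$ be one sixth of the
pullback of $\Pi$. This is the complete-quadrangle pair of exponent six
in \cite[Section~5.4]{AC1}. The surface $Y$ is smooth, $H$ is very
ample, and
\[
 H^2=1080<1872=K_Y^2-8\chi(\OO_Y).
\]
The Galois group splits the graded pieces of the section ring $B$ of
$(Y,H)$ into eigenspaces:
\begin{equation}\label{eq:B}
 B_j=\bigoplus_{\alpha\in\{0,\dots,5\}^5}
 \HH^0\Bigl(\Sigma_\CC,\bigl\lfloor\tfrac16(j\Pi+\dv\phi^\alpha)
 \bigr\rfloor\Bigr)\,\phi^{\alpha/6}.
\end{equation}

\begin{theorem}[{Anghel--Chindea \cite[Corollary~11.6]{AC2}; see also
\cite[Theorem~D]{AC2}}]\label{input}
Let $\widehat B$ be the completed section ring of a smooth connected
complex projective surface $Y$ with an ample globally generated divisor
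$H$ such that $H^2<K_Y^2-8\chi(\OO_Y)$. There are an integer $t\ge1$ and
a number $\varepsilon>0$ such that every system of parameters $\yy$ and
every finite $\widehat B$-module $M$ satisfy
\[
 \ell\bigl(M/(\yy)M\bigr)-\binom{t+2}3^{-1}\ell\bigl(M/(\yy)^tM\bigr)
 \ge\varepsilon\,\nu_{\widehat B}(M).
\]
\end{theorem}

Fix $u_1,u_2,u_3\in\HH^0(\Sigma,\Pi)$ without a common zero. As elements
of $B_6$ they form a system of parameters $\uu$. Put
$\theta=\varepsilon/\dim_\CC(B/(\uu)B)$. Then every finite
$B/(\uu)^tB$-module $M$ satisfies
\begin{equation}\label{eq:gap}
 \dim_\CC M\le(1-\theta)\binom{t+2}3\dim_\CC M/(\uu)M .
\end{equation}

By Serre vanishing for the ideal of the diagonal, there is an $r\ge1$
for which the ten multiplication maps
\begin{equation}\label{eq:mult}
 \HH^0(\ol\Sigma,r\Pi+L_i)\otimes\HH^0(\ol\Sigma,r\Pi-L_i)
 \longrightarrow\HH^0(\ol\Sigma,2r\Pi)
\end{equation}
are surjective. Having fixed $\theta$ and $r$, choose distinct primes
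$n_1,\dots,n_{10}>3$ so large that
\begin{equation}\label{eq:delta}
 \delta:=2r\sum_{i=1}^{10}\frac1{n_i}<\theta^{1/3}.
\end{equation}

\subsection{Two graded rings}
Let $m\ge3$ and $P=\Sigma\times\PP^{m-3}_W$. Identify $\Sigma$ with the
fibre over $o=(1:0:\dots:0)$. Let $h$ be the coordinate hyperplane that
misses $o$, with $h=0$ if $m=3$. Divisors on the factors are also
regarded as divisors on $P$. For an integer $b\gg0$, choose
\[
 \Gamma_i\in\bigl|(n_i-1)(\Pi+L_i)\bigr|\quad(1\le i\le10),\qquad
 \Gamma_0\in\Bigl|2\Bigl(b\Pi+bh-\sum_i(n_i-1)L_i\Bigr)\Bigr|
\]
such that $\Gamma_i\cap L_i=\emptyset$ for $i\ge1$, and such that
$\sum L_i+\sum_{i\ge0}\Gamma_i$ has relative simple normal crossings,
both on $P$ and after restriction to $\Sigma$.

Such a choice is possible. The class $\Pi+L_i$ is the pullback of the
very ample anticanonical class of the sextic del Pezzo surface obtained
by contracting $L_i$, and the class of $\Gamma_0$ is very ample. So
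Bertini's theorem gives suitable divisors over $\Bbbk$. They lift to $W$
because these line bundles have no first cohomology, and the conditions
persist by properness.

With $K_P=-\Pi-(m-2)h$, put
\[
 \Delta=K_P+\tfrac12\Gamma_0+
 \sum_{i=1}^{10}\Bigl(1-\frac1{n_i}\Bigr)(L_i+\Gamma_i).
\]
The classes of the $\Gamma_i$ were chosen so that
\begin{equation}\label{eq:Delta}
 \Delta\sim_\QQ\Bigl(b-1+\sum_i\frac{(n_i-1)^2}{n_i}\Bigr)\Pi+(b-m+2)h.
\end{equation}
Thus $\Delta$ is ample, and $\Delta|_\Sigma$ is proportional to $\Pi$.
For $\kappa\in\{1,3\}$ define
\[
 T=\bigoplus_{j\ge0}\HH^0\bigl(P,\lfloor j\kappa\Delta\rfloor\bigr)\tau^j .
\]
This is a finitely generated normal graded $W$-algebra. The complement
$U$ of $V(I)$ is the relative spectrum $\xi\colon U\to P$ of
$\bigoplus_{j\in\ZZ}\OO_P(\lfloor j\kappa\Delta\rfloor)\tau^j$. Put
$Z=\xi^{-1}(\Sigma)$.

\begin{proposition}[Singularities of the cones]\label{cones}
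\leavevmode
\begin{enumerate}
\item $U$ and $Z$ are smooth over $W$, of relative dimensions $m$ and
$3$. On $Z$ one has $\dv\tau=\kappa\,\xi^*\Delta$ and
$\xi^*L_i=n_i\widetilde L_i$, with $\widetilde L_i$ a smooth divisor.
\item $T[1/p]$ is Cohen--Macaulay. If $\kappa=1$, then $\omega_{U/W}$ is
trivial. If $\kappa=3$, then $T[1/p]$ has rational singularities.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $s_1,\dots,s_l$ be local equations of the components of the
fractional part of $\Delta$ through a point of $P$, and let
$e_1,\dots,e_l$ be the denominators. They are prime to $\kappa$. They
are also pairwise coprime, since $L_i$ and $\Gamma_i$ are disjoint.
Adjoining the roots $s_i^{1/e_i}$ to a neighbourhood of the point gives
a smooth $W$-scheme $P'$. Locally $\kappa\Delta$ is the divisor of
$g\prod s_i^{-\kappa/e_i}$ for a rational function $g$ on $P$. Hence
\[
 \bigoplus_{j\in\ZZ}\OO_P(\lfloor j\kappa\Delta\rfloor)\tau^j
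 =\OO_{P'}[\tau_1^{\pm1}]^{\prod\mu_{e_i}},\qquad
 \tau_1=\tau g^{-1}\prod s_i^{\kappa/e_i}.
\]
The group scheme $\prod\mu_{e_i}$ acts on the unit $\tau_1$ by a
faithful character. So $P'\times\mathbf G_m$ is a torsor over the
corresponding open subset of $U$, even if some $e_i$ equals $p$. The
preimage of $Z$ and the divisors $s_i^{1/e_i}=0$ on it are invariant and
smooth. All the assertions descend along this faithfully flat map.

(b) We work over $W[1/p]$. For $i\ge1$, the degree $j$ part of
$\HH^{i+1}_I(T[1/p])$ is $\HH^i(\lfloor j\kappa\Delta\rfloor)$. One has
\[
 \lfloor j\Delta\rfloor=-\lceil-j\Delta\rceil
 =K_P+\lceil(j-1)\Delta\rceil .
\]
By Kawamata--Viehweg vanishing and Serre duality,
$\HH^i(\lfloor j\Delta\rfloor)$ vanishes when $j<0$ and $i<m-1$, and
when $j\ge2$ and $i>0$. For $j=0$ it vanishes for all $i>0$. For $j=1$
the divisor is $K_P$, so it vanishes for $i<m-1$. Hence the normal ring
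$T[1/p]$ is Cohen--Macaulay.

If $\kappa=3$, the divisor $\lfloor\Delta\rfloor$ does not occur, so the
top local cohomology lies in negative degrees. By the criterion of
Flenner and Watanabe \cite{Fl,Wa2}, a normal graded Cohen--Macaulay
isolated singularity with this property is rational.

If $\kappa=1$, Watanabe's formula \cite[Section~2]{Wa1} identifies the
canonical module with $\bigoplus_j\HH^0(K_P+\lceil j\Delta\rceil)$, which
is a shift of $T[1/p]$. So $\omega_{U/W}$ is trivial on the generic
fibre. The special fibre $\ol U$ is smooth and connected, and hence is a
principal prime divisor. Therefore $\omega_{U/W}$ is trivial.
\end{proof}

\subsection{The auxiliary algebra}
By \eqref{eq:Delta} there are integers $j_0,N\ge1$ such that
$j_0\kappa\Delta$ is integral and
$j_0\kappa\Delta|_\Sigma\sim N\Pi$. So there is a rational function
$\zeta$ on $Z$, homogeneous of degree $j_0$, with
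$\dv\zeta=N\xi^*\Pi$. The functions $u_i^N\zeta$ are regular on $Z$ and
have no common zero. By the K\"unneth formula they lift to elements
$v_1,v_2,v_3\in T_{j_0}$.

For a vector bundle $\mathcal E$ on $\ol Z$, let $a(\mathcal E)$ be the
least $a\ge0$ such that multiplication by each $v_i^a$ on $\mathcal E$
factors through a finite free $\OO_{\ol Z}$-module. This number is
finite, since $\mathcal E$ is projective on each affine open set
$v_i\ne0$.

\begin{proposition}[The auxiliary algebra]\label{algebra}
There is a finite $p$-torsion-free $T$-algebra $C$ with the following
properties.
\begin{enumerate}
\item The sheaf of $C$ on $U$ is a nonzero vector bundle $\cC$ on the
closed subscheme $Z$.
\item There is a $\CC$-algebra homomorphism $B\to C\otimes_W\CC$. It
maps $u_i$ to an element of $C$, again written $u_i$, and $u_i^N=v_i$ in
$C$.
\item $N\,a(F^{e*}\ol\cC)\le\delta q+O(1)$ as $q\to\infty$.
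\end{enumerate}
\end{proposition}
\begin{proof}
Adjoin the roots $\phi_1^{1/6},\dots,\phi_5^{1/6}$ and $\zeta^{1/(6N)}$
formally to the function field of $Z$. The resulting algebra has as a
basis the monomials $\mu=\phi^{\alpha/6}\zeta^{j/(6N)}$ with
$\alpha\in\{0,\dots,5\}^5$ and $0\le j<6N$. Each has a $\QQ$-divisor
\[
 \dv\mu=\tfrac16\xi^*(j\Pi+\dv\phi^\alpha)\sim_\QQ0,
\]
supported on $\sum\widetilde L_i$. Put
\[
 \cC=\bigoplus_\mu\OO_Z(\lfloor\dv\mu\rfloor)\,\mu,\qquad
 C=\HH^0(Z,\cC).
\]
An element $f\mu$ is a local section of $\cC$ exactly when
$\dv f+\dv\mu\ge0$. Hence $\cC$ is a sheaf of algebras. The ring
$\HH^0(Z,\OO_Z)$ is normal and finite over $T$, and the complement of
$Z$ in its spectrum has codimension three. So $C$ is finite over $T$,
which gives (a). For (b), use \eqref{eq:B} and send
$f\phi^{\alpha/6}\in B_j$ to $f\phi^{\alpha/6}\zeta^{j/(6N)}$.

For (c), it suffices to bound $a(\mathcal L^q)$ for each line bundle
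$\mathcal L=\OO_Z(\lfloor\dv\mu\rfloor)|_{\ol Z}$. On a line bundle,
multiplication by a function factors through a free module exactly when
the function is a sum of products of a section of the bundle and a
section of its inverse. Therefore $a$ is subadditive under tensor
products of line bundles.

Write each $u_l^{2r}$ as a sum of products by \eqref{eq:mult}, take the
$N$-th power, and trivialize $\xi^*\OO(N\Pi)$ by $\zeta$. This shows
that $a(\xi^*\OO(-NL_i))\le2r$. Next,
$\lfloor\dv\mu\rfloor\sim_\QQ-\sum\beta_i\widetilde L_i$ with
$0\le\beta_i<1$. So for a fixed sufficiently divisible $k$,
\[
 \mathcal L^k\simeq\bigotimes_i\xi^*\OO(-NL_i)^{\otimes k\beta_i/(Nn_i)},
 \qquad\text{whence}\qquad N\,a(\mathcal L^k)\le k\delta .
\]
Dividing $q$ by $k$ with remainder and using subadditivity proves (c).
\end{proof}

\section{Frobenius covers with no new singularities}\label{sec:covers}

We obtain the covers by pulling back along a lift of Frobenius on an
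ambient affine space and normalizing. The lift is chosen in a family
large enough for a Bertini argument on both fibres.

\begin{proposition}[Existence of covers]\label{cover}
Let $T$ be one of the cones of Section~\ref{sec:cones}. For arbitrarily
large $q$ there is a normal Frobenius cover $R$ of level $q$ with the
following properties.
\begin{enumerate}
\item $R$ is regular at every prime that does not contain $IR$.
\item $\widehat T\to R$ is \'etale at every nonmaximal prime that
contains $IR$.
\item If $\omega_{U/W}$ is trivial, then the canonical module of $R$ is
free.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $T=W[y_1,\dots,y_d]/\mathfrak a$, with the $y_i$ homogeneous of
positive degree and $\mathfrak a=(f_1,\dots,f_s)$. Put $c=d-m$. Take any
$q$ such that the reductions of the $f_j$ have coefficients in
$\mathbf F_q$. Let $V=W[\pi]$ with $\pi^q=p$, and let $K=V[1/p]$. In new
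variables $z=(z_1,\dots,z_d)$ we have
\[
 f_j(z^q)=f_j(z)^q+p\,g_j(z),\qquad g_j\in W[z].
\]

\emph{Step 1: an affine blow-up.}
Put $w_j=f_j(z)/\pi$, and let $\mathcal D$ be the spectrum of the
subring $V[z,w]\subset K[z]$. Its generic fibre is $\mathbf A^d_K$. Its
special fibre maps to $\Spec\ol T$ by the coordinates $z$. Let
$\mathcal D_0$ be the preimage of $\ol U$ in this special fibre.

Near a point of $\ol U$, some $c$ of the equations, say
$f_1,\dots,f_c$, have independent differentials and generate
$\mathfrak a$. There $\mathcal D$ is given by $f_j(z)=\pi w_j$ for
$j\le c$. So $\mathcal D$ is smooth over $V$ of relative dimension $d$
along $\mathcal D_0$, with canonical bundle generated by
$\pi^{-c}dz_1\wedge\dots\wedge dz_d$. The independence condition is
defined over $\mathbf F_q$, so it holds at $z^q$ whenever it holds at
$z$.

\emph{Step 2: the equations.}
Let $h_1,\dots,h_d$ be affine-linear expressions in $z$ and $w$ with
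coefficients in $W$, and put $\Psi_i=z_i^q+ph_i$. Since
$pw_j=\pi^{q-1}f_j(z)$, we have $\Psi_i\in z_i^q+\pi V[z]$. Taylor
expansion gives
\begin{equation}\label{eq:E}
 E_j:=\frac{f_j(\Psi)}p=w_j^q+g_j(z)+\sum_ic_{ij}(z)\,h_i(z,w),
\end{equation}
where $c_{ij}\in V[z]$ and
$c_{ij}\equiv(\partial f_j/\partial y_i)(z^q)$ modulo $\pi$. Let
$X\subset\mathcal D$ be defined by all the $E_j$. Then $\Psi$ maps $X$
to $\Spec T$. Moreover $X$ is finite over $\Spec V[z]$, because
\eqref{eq:E} expresses each $w_j^q$ as a polynomial of degree at most
one in $w$. In the charts of Step~1, $X$ is cut out by $E_1,\dots,E_c$.

\emph{Step 3: a general choice.}
Let $x\in\mathcal D_0$ be a closed point. Affine-linear expressions in
$z,w$ span $\OO_{\mathcal D_0,x}/\mm_x^2$, and the matrix
$(c_{ij})_{j\le c}$ has rank $c$ at $x$. So the affine-linear map
\[
 (h_1,\dots,h_d)\bmod p\longmapsto
 (E_1,\dots,E_c)\in(\OO_{\mathcal D_0,x}/\mm_x^2)^c
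\]
is surjective. The tuples that vanish at $x$ and have dependent
differentials form a subset of codimension $c+(d-c+1)=d+1$. Since
$\dim\mathcal D_0=d$, a general choice of $h_1,\dots,h_d$ modulo $p$
avoids these subsets for all $x$. Then $X$ is smooth over $V$ of
relative dimension $m$ along $X\cap\mathcal D_0$.

Adding constants in $pW$ to the $h_i$ does not change the special fibre,
and translates $\Psi$ by an arbitrary vector of $p^2W^d$. These vectors
are Zariski dense in $\mathbf A_K^d$. By Kleiman's transversality
theorem in characteristic zero \cite{Kl}, we may therefore assume that,
in $\mathbf A^d_K$, the scheme $\Psi^{-1}(U_K)$ is smooth of dimension
$m$ and $\Psi^{-1}(0)$ is finite and reduced. Thus the preimage
$X^\circ\subset X$ of $U$ is smooth of relative dimension $m$ over $V$.

\emph{Step 4: completion.}
The map $W[[y]]\to V[[z]]$, $y\mapsto\Psi$, is finite and flat. So
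$R'=V[[z]]/(f_j(\Psi))_j$ is nonzero, finite and free over the normal
domain $\widehat T$. The ring $R''=\OO(X)\otimes_{V[z]}V[[z]]$ is finite
over $R'$, and $R''[1/p]=R'[1/p]$.

By excellence, $\Spec R''\to X$ is a regular morphism. Hence $R''$ is
regular outside $V(IR'')$. Since $\widehat T/I\widehat T=W$, the
nonmaximal primes in $V(IR'')$ do not contain $p$. At these primes $R''$
is flat over $\widehat T$ with reduced fibre, hence \'etale. In
particular $R''$ is normal at every nonmaximal prime.

Let $R$ be the normalization of the quotient of $R''$ by a minimal prime
that does not contain $p$. It is a complete normal local domain, finite
over $\widehat T$. It contains $\widehat T$ because $R'$ is flat. Its
punctured spectrum is an open subscheme of $\Spec R''$, which proves (a)
and (b).

Define $\psi$ by $\psi(y_i)=z_i$ and $\psi(\gamma)=\gamma^{1/q}$ for
$\gamma\in\Bbbk$. This is well defined, since $f_j(z)=\pi w_j$ and the
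coefficients of $\ol f_j$ lie in $\mathbf F_q$. It satisfies
\eqref{eq:cover}, since $\Psi_i\equiv z_i^q$ modulo $\pi$.

\emph{Step 5: the canonical module.}
The map $f\mapsto f(\Psi)/p$ gives a surjection from
$\Psi^*(\mathfrak a/\mathfrak a^2)$ to the conormal bundle of $X^\circ$
in $\mathcal D$. Both bundles have rank $c$, so it is an isomorphism. By
adjunction and Step~1, $\omega_{X^\circ/V}\simeq\Psi^*\omega_{U/W}$.
Duality for the finite morphism $X\to\Spec V[z]$ commutes with the flat
base change to $V[[z]]$. So $\omega_R$ is the pullback of $\omega_{U/W}$
outside $V(IR)$. This closed set has codimension $m\ge3$, and $\omega_R$
is reflexive, which proves (c).
\end{proof}

\section{Homological algebra of sequences}\label{sec:objects}

This section sets up the category in which a weak sequence becomes
Cohen--Macaulay, and proves the estimates needed there. We fix a finite
extension of discrete valuation rings $W\subset V$, with uniformizer
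$\pi$ and fraction field $K$, and a sequence $(b_j)$ of positive
integers. Limits are taken along a fixed nonprincipal ultrafilter.

\subsection{The category}
Sequences $\sX=(X_j)$ of finite $V$-modules with $\nu_V(X_j)=O(b_j)$
form an abelian category. Put
\[
 \lambda(\sX)=\lim_j\frac{\nu_V(X_j)}{b_j},\qquad
 \rho(\sX)=\lim_j\frac{\rk_VX_j}{b_j}.
\]
Since $V$ is a discrete valuation ring, the sequences with $\lambda=0$
form a Serre subcategory. Let $\cA$ be the quotient category. Both
functions descend to $\cA$, and $\rho$ is additive. The function
$\lambda$ vanishes only on the zero object, does not increase on passing
to subquotients, and is additive on objects killed by $\pi$. If
$\sX[\pi]$ denotes the kernel of $\pi$, then
\begin{equation}\label{eq:rho}
 \rho(\sX)=\lambda(\sX/\pi\sX)-\lambda(\sX[\pi]),\qquad
 \rho(\sX)\le\lambda(\sX)=\lambda(\sX/\pi\sX).
\end{equation}

The category $\operatorname{Pro}(\cA)$ of pro-objects is abelian. It
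contains $\cA$ as a full subcategory closed under kernels, cokernels and
extensions \cite[Section~8.6, dualized]{KS}. For a Noetherian ring
$\Lambda$, a \emph{$\Lambda$-object} is an object $\sX$ of
$\operatorname{Pro}(\cA)$ with a ring homomorphism
$\Lambda\to\operatorname{End}\sX$. For a finite $\Lambda$-module $G$,
resolutions of $G$ by finite free modules define objects
$\Ext^i_\Lambda(G,\sX)$ and $\Tor_i^\Lambda(G,\sX)$, with the usual long
exact sequences. We call $\sX$ \emph{flat} if $-\otimes_\Lambda\sX$ is
exact on finite modules.

Let $\yy$ be a sequence of $n\ge1$ commuting endomorphisms of an object
$\sX$ killed by $\pi$. If its Koszul homology lies in $\cA$, put
\[
 \chi(\yy;\sX)=\sum_i(-1)^i\lambda\bigl(\HH_i(\yy;\sX)\bigr).
\]
This is additive in $\sX$, and it vanishes when $\sX\in\cA$. Write
$\yy^a$ for the sequence of $a$-th powers. The exact triangle relating
the cones of two maps to the cone of their composite gives
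\begin{equation}\label{eq:powers}
 \chi(\yy^a;\sX)=a^n\chi(\yy;\sX).
\end{equation}

\subsection{Cohen--Macaulay objects}
Let $\Lambda$ be $T$ or $\ol T$, and let $U_\Lambda$ be $U$ or $\ol U$
accordingly. In the second case all objects are assumed to be killed by
$\pi$. A $\Lambda$-object $\sX$ is \emph{Cohen--Macaulay} if it is flat
over some graded Noether normalization
$\Lambda_0[x_1,\dots,x_m]\subset\Lambda$ and $\sX/(\xx)\sX\in\cA$. Write
$\codim G$ for the height of the annihilator of $G$. The ideal
$I\Lambda$ has height $m$.

\begin{lemma}[Vanishing and finiteness]\label{depth}
Let $\sX$ be a Cohen--Macaulay $\Lambda$-object and $G$ a finite
$\Lambda$-module.
\begin{enumerate}
\item $\Ext^i_\Lambda(G,\sX)=0$ for $i<\codim G$. For $i\le m-2$, the
functor $\Ext^i_\Lambda(-,\sX)$ factors through the category of coherent
sheaves on $U_\Lambda$.
\item Suppose that $G$ has projective dimension at most $n$ on
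$U_\Lambda$. Then for $i>n$ the objects $\Ext^i_\Lambda(G,\sX)$ lie in
$\cA$ and are killed by $I^c$, where $c\ge1$ depends only on $G$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The annihilator of $G$ contains a regular sequence of length
$\codim G$ of the polynomial ring $\Lambda_0[\xx]$. By flatness this
sequence is regular on $\sX$, and the usual induction gives the
vanishing. In particular $\Ext^i(-,\sX)$ kills finite $I$-power torsion
modules for $i<m$. For $i\le m-2$ it therefore inverts every map that is
an isomorphism on $U_\Lambda$.

(b) An $n$-th syzygy $\Omega$ of $G$ is locally free on $U_\Lambda$.
Hence, for some $c$, multiplication by each element of $I^c$ on $\Omega$
factors through a finite free module. So $I^c$ kills $\Ext^i(G,-)$ on
all $\Lambda$-objects, for every $i>n$.

Put $\sX_l=\sX/(x_1^c,\dots,x_l^c)\sX$. For $i>n$ we obtain exact
sequences
\[
 0\to\Ext^i(G,\sX_{l-1})\to\Ext^i(G,\sX_l)\to
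 \Ext^{i+1}(G,\sX_{l-1})\to0 .
\]
Thus $\Ext^i(G,\sX_{l-1})$ is the kernel of a morphism
$\Ext^i(G,\sX_l)\to\Ext^{i+1}(G,\sX_l)$. The object $\sX_m$ is an
iterated extension of copies of $\sX/(\xx)\sX$, so it lies in $\cA$, and
so does each $\Ext^i(G,\sX_m)$. Descending induction on $l$ finishes the
proof.
\end{proof}

Let $G$ be a finite $\Lambda$-module with $\codim G\ge m-3$ and with
projective dimension at most $m-3$ on $U_\Lambda$. Let
$\yy=(y_1,y_2,y_3)$ be commuting endomorphisms of $G$. We call
$(G,\yy)$ \emph{admissible} if, on $U_\Lambda$, the sequence $\yy$ is
$G$-regular and $G/(\yy)G$ vanishes. For a given Cohen--Macaulay object
$\sX$, put
\[
 \sQ(G)=\Ext^{m-3}_\Lambda(G,\sX),\qquad
 \sS(G)=\Ext^{m-2}_\Lambda(G,\sX).
\]
These play the roles of a reflexive module of dimension three and of its
second local cohomology.

\begin{lemma}[Annihilators bound lengths]\label{koszul}
Let $(G,\yy)$ be admissible.
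\begin{enumerate}
\item $\sS(G)$ and all $\HH_i(\yy;\sQ(G))$ lie in $\cA$. The Koszul
homology vanishes for $i\ge2$, and $\HH_1(\yy;\sQ(G))$ embeds in
$\sS(G)$.
\item Let $\Lambda=\ol T$ and $y_i\in\ol T$. Suppose that $G|_{\ol U}$
has a finite filtration whose factors come from admissible pairs
$(G',\yy)$ with $(\yy)\sS(G')=0$. Then
\[
 \lambda(\sS(G))\le\chi(\yy;\sQ(G)).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $G_0$, $G_1$ and $G_2$ be the quotients of $G$, $G_0/y_1G_0$ and
$G_1/y_2G_1$ by their $I$-power torsion, and let $G_3=G_2/y_3G_2$. Then
$y_{l+1}$ is injective on $G_l$. An injective endomorphism is bijective
at the minimal primes of the support, so $\codim G_l\ge m-3+l$. On
$U_\Lambda$, the module $G_l$ has projective dimension at most $m-3+l$,
and $G_3$ vanishes.

Put $\sQ_l=\Ext^{m-3+l}(G_l,\sX)$, so that $\sQ_0=\sQ(G)$. By
Lemma~\ref{depth}(a), for $l=0,1,2$ there are exact sequences
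\begin{equation}\label{eq:chain}
 0\to\sQ_l\xrightarrow{y_{l+1}}\sQ_l\to\sQ_{l+1}\to\sE_l\to0,
\end{equation}
where $\sE_l$ is the kernel of $y_{l+1}$ on $\Ext^{m-2+l}(G_l,\sX)$. By
Lemma~\ref{depth}(b), the objects $\sS(G)$, $\sE_l$ and $\sQ_3$ lie in
$\cA$. By descending induction, so does the Koszul homology of
$y_{l+1},\dots,y_3$ on $\sQ_l$.

The sequence $y_2,y_3$ is regular on $\sQ_1$, because $\sQ_1/y_2\sQ_1$
embeds in $\sQ_2$. So \eqref{eq:chain} for $l=0$ gives
\[
 \HH_i(\yy;\sQ_0)=\HH_i(y_2,y_3;\sQ_0/y_1\sQ_0)
 \simeq\HH_{i+1}(y_2,y_3;\sE_0)\qquad(i\ge1).
\]
Since $\sE_0\subset\sS(G)$, this proves (a).

(b) Suppose first that $\yy$ kills $\sS(G)$. Then $\sS(G)=\sE_0$ is a
quotient of $\sQ_1/(y_2,y_3)\sQ_1$. Hence
\[
 \lambda(\sS(G))\le\lambda\bigl(\sQ_1/(y_2,y_3)\sQ_1\bigr)
 =\chi(y_2,y_3;\sQ_1)=\chi(\yy;\sQ_0).
\]
Admissibility is preserved by extensions on $\ol U$. An extension
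$0\to G'\to G\to G''\to0$ on $\ol U$ gives an exact sequence
\[
 0\to\sQ(G'')\to\sQ(G)\to\sQ(G')\to\sS(G'')\to\sS(G)\to\sS(G'),
\]
whose last three terms lie in $\cA$. So $\chi(\yy;\sQ(-))$ is additive
and $\lambda(\sS(-))$ is subadditive. The general case follows by
induction on the length of the filtration.
\end{proof}

\subsection{The complex obstruction for objects}

\begin{lemma}[Return to complex modules]\label{return}
Let $\sQ$ be a $C$-object on which $W$ acts through $V$. If all
$\HH_i(\uu;\sQ)$ lie in $\cA$, then
\[
 \rho\bigl(\HH_1(\uu;\sQ)\bigr)\ge\theta\,\rho\bigl(\HH_0(\uu;\sQ)\bigr).
\]
\end{lemma}
\begin{proof}
Write $\rho_i=\rho(\HH_i(\uu;\sQ))$ and $\sE=\sQ/(\uu)^t\sQ$. Over the
polynomial ring $W[\uu]$ one has $\Tor_i(W,\sQ)=\HH_i(\uu;\sQ)$, and
$W[\uu]/(\uu)^t$ has a filtration with $\binom{t+2}3$ factors $W$. The
long exact sequences of Tor show that $\sE\in\cA$ and that
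\begin{equation}\label{eq:lower}
 \rho(\sE)\ge\binom{t+2}3(\rho_0-\rho_1).
\end{equation}

Tensoring with $K$ is an exact functor from $\cA$ to the analogous
quotient category of sequences of $K$-vector spaces. Subspaces have
complements, so every morphism in that category is represented by a
sequence of linear maps. Let $(E_j)$ represent $\sE\otimes K$. The
finite-dimensional algebra $C'=(C/(\uu)^tC)\otimes_WK$ acts on this
object. Choose a basis $(e_\alpha)$ of $C'$, and represent the action of
$e_\alpha$ by linear maps $\varphi_{\alpha,j}$. Let $E'_j$ be the
quotient of $C'\otimes_KE_j$ by the $C'$-submodule generated by all the
elements $e_\alpha\otimes x-1\otimes\varphi_{\alpha,j}(x)$.

The $E_j'$ are actual $C'$-modules. By the standard presentation of a
module over an algebra, $(E'_j)$ is $C'$-equivariantly isomorphic to
$\sE\otimes K$. Hence
\[
 \lim_j\frac{\dim_KE'_j}{b_j}=\rho(\sE),\qquad
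 \lim_j\frac{\dim_KE'_j/(\uu)E'_j}{b_j}=\rho_0 .
\]
Embed $K$ in $\CC$ over $W$. By Proposition~\ref{algebra}(b),
$E'_j\otimes_K\CC$ is a finite $B/(\uu)^tB$-module. So \eqref{eq:gap}
gives $\rho(\sE)\le(1-\theta)\binom{t+2}3\rho_0$. Comparison with
\eqref{eq:lower} proves the lemma.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Let $T$ and $C$ be as in Section~\ref{sec:cones}. Apply
Lemma~\ref{depth}(b), with $n=m-3$, to a finite $\ol T$-module extending
$\OO_{\ol Z}$, and let $c$ be the resulting exponent. It does not depend
on $V$, on $(b_j)$ or on the object. By Proposition~\ref{algebra}(c) and
\eqref{eq:delta}, all sufficiently large $q$ satisfy
\begin{equation}\label{eq:q}
 \delta_q:=\frac{Na_q}q<\theta^{1/3},\qquad\text{where }
 a_q=a(F^{e*}\ol\cC)+c .
\end{equation}
Let $R$ be a Frobenius cover of such a level $q$. We assume that $R$ has
a weakly lim Cohen--Macaulay sequence $(M_j)$, and derive a
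contradiction.

\subsection{The limit object}
Let $x_1,\dots,x_m\in I$ be homogeneous lifts of a homogeneous system of
parameters of $\ol T$. By the graded Nakayama lemma, $W[\xx]\subset T$
is a Noether normalization. Put $V=W[\pi]$ and $A=V[[\xx]]\subset R$,
and form the category $\cA$ with $b_j=\nu_A(M_j)$. One has
$\chi_1(\pi,\xx;M_j)=b_j-\rk_AM_j$ and $\nu_R(M_j)\le b_j$. So the weak
condition gives
\begin{equation}\label{eq:rank}
 \rk_AM_j/b_j\longrightarrow1 .
\end{equation}

Let $J_k=(x_1^k,\dots,x_m^k)$. The objects $(M_j/J_kM_j)_j$ of $\cA$,
for $k\ge1$, form an inverse system and define an $R$-object $\sM$. Put
$\ol\sM=\sM/\pi\sM$. It is a $\ol T$-object through $T\to R$. Let $\sN$
be the same object with $\ol T$ acting through $\psi$. By
\eqref{eq:cover}, an element $x\in\ol T$ acts on $\ol\sM$ as $x^q$ acts
on $\sN$.

\begin{lemma}[Flatness in the limit]\label{limit}
Multiplication by $\pi$ is injective on $\sM$. The $T$-object $\sM$ and
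the $\ol T$-objects $\ol\sM$ and $\sN$ are Cohen--Macaulay.
\end{lemma}
\begin{proof}
Fix surjections $A^{b_j}\to M_j$. Localize at the prime $(\xx)A$. Since
colength is at least multiplicity,
$\rk_V(M_j/J_kM_j)\ge k^m\rk_AM_j$. So the kernel of
$(A/J_k)^{b_j}\to M_j/J_kM_j$ is a free $V$-module of rank at most
$k^m(b_j-\rk_AM_j)$. By \eqref{eq:rank} these maps define isomorphisms
in $\cA$, compatibly in $k$.

For a finite $A$-module $G$, the object $G\otimes_A\sM$ is therefore the
inverse system of the sequences $((G/J_kG)^{b_j})_j$. By the Artin--Rees
lemma this is an exact functor of $G$. Thus $\sM$ is flat over $A$, and
$\sM/(\xx)\sM\in\cA$. It follows that $\pi$ is injective on $\sM$, and
that $\sM$, $\ol\sM$ and $\sN$ are Cohen--Macaulay with respect to
$W[\xx]$, $\Bbbk[\xx]$ and $\Bbbk[\xx^q]$, respectively.
\end{proof}

The relative spectrum of $\cC$ is finite and flat over the smooth scheme
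$Z$. On it and on its special fibre, each $u_i$ in turn cuts the
dimension by one, and the three have no common zero. So the pairs
$(C,\uu)$ and $(\ol C,\uu)$ are admissible. Put
\begin{align*}
 \sQ&=\Ext_T^{m-3}(C,\sM),& \sS&=\Ext_T^{m-2}(C,\sM),\\
 \sQ'&=\Ext_{\ol T}^{m-3}(\ol C,\ol\sM),&
 \sS'&=\Ext_{\ol T}^{m-2}(\ol C,\ol\sM),
\end{align*}
and let $\chi=\chi(\uu;\sQ')$.

\subsection{The special fibre}

\begin{proposition}[The Frobenius estimate]\label{frobenius}
One has $\lambda(\sS')\le\delta_q^3\chi$.
\end{proposition}
\begin{proof}
Let $P_\bullet$ be a resolution of $\ol C$ by finite free
$\ol T$-modules, and put $G=F^{e*}\ol C$. Then
$\Hom(P_\bullet,\ol\sM)=\Hom(F^{e*}P_\bullet,\sN)$. Frobenius is flat on
$\ol U$, so the higher homology of $F^{e*}P_\bullet$ is $I$-power
torsion. By Lemma~\ref{depth}(a), it does not contribute to the
cohomology of this complex in degrees below $m$. Hence
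\[
 \sQ'\simeq\Ext^{m-3}_{\ol T}(G,\sN),\qquad
 \sS'\simeq\Ext^{m-2}_{\ol T}(G,\sN).
\]
Write $\sQ(G)$ and $\sS(G)$ for the right sides, so that now $\sX=\sN$.
The action of $u_i^N=v_i$ on the left corresponds to that of $v_i^q$ on
the right.

Near $\ol Z$, the ideal of $\ol Z$ in $\ol U$ is generated by the affine
coordinates $s_1,\dots,s_{m-3}$ of $\PP^{m-3}$ at $o$, which form a
regular sequence. Thus $G|_{\ol U}$ is a vector bundle on the subscheme
$s_1^q=\dots=s_{m-3}^q=0$. The monomials in the $s_i$ give a filtration
of it whose factors are all isomorphic to its restriction
$F^{e*}\ol\cC$ to $\ol Z$.

Let $G'$ be a finite module extending $F^{e*}\ol\cC$. The pairs
$(G',\vv^a)$ and $(G,\vv^a)$ are admissible for all $a\ge1$. On $\ol U$,
multiplication by $v_i^{a_q-c}$ on $G'$ factors through a free
$\OO_{\ol Z}$-module. By Lemma~\ref{depth}(a) and the choice of $c$, the
element $v_i^{a_q}$ kills $\sS(G')$. Lemma~\ref{koszul}(b) and
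\eqref{eq:powers} now give
\[
 \lambda(\sS')\le\chi(\vv^{a_q};\sQ(G))
 =\Bigl(\frac{a_q}q\Bigr)^3\chi(\vv^q;\sQ(G))
 =\Bigl(\frac{a_q}q\Bigr)^3\chi(\uu^N;\sQ')
 =\delta_q^3\chi .\qedhere
\]
\end{proof}

\begin{lemma}[Nonvanishing]\label{positive}
One has $\chi>0$.
\end{lemma}
\begin{proof}
Lemma~\ref{koszul}(a) and Proposition~\ref{frobenius} give
\[
 \lambda(\sQ'/(\uu)\sQ')\le\chi+\lambda(\sS')\le(1+\delta_q^3)\chi .
\]
So it suffices to exclude $\sQ'=(\uu)\sQ'$. This equality would imply
$\sQ'=I^k\sQ'$ for all $k$, because $u_i^N=v_i\in I$.

Let $\Omega$ be the $(m-3)$-th syzygy of $\ol C$ in the resolution
$P_\bullet$, and put $E=\Ext_{\ol T}^{m-3}(\ol C,\ol T)$. The objects
$E\otimes\ol\sM$ and $\sQ'$ are the quotients of
$\Omega^*\otimes\ol\sM$ and $\Hom(\Omega,\ol\sM)$ by the images of
$P_{m-4}^*\otimes\ol\sM$, where $P_{-1}=0$. Choose $k$ such that
multiplication by each $f\in I^k$ on $\Omega$ factors through a finite
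free module. Such a factorization gives a morphism
$\Hom(\Omega,\ol\sM)\to\Omega^*\otimes\ol\sM$ whose composite with the
natural morphism in the other direction is $f$. Passing to the
quotients, we see that $f$ acts on $E\otimes\ol\sM$ through $\sQ'$.
Hence $I^k(E\otimes\ol\sM)=I^{k+1}(E\otimes\ol\sM)$. With
$E_j=E\otimes_{\ol T}M_j/\pi M_j$, this says that
\[
 \lim_j\ell(I^kE_j/I^{k+1}E_j)/b_j=0 .
\]

On the other hand, the support of $E$ contains $\ol Z$. Localize at a
prime of $R$ over a generic point of $\ol Z$. There $I^kE_j=E_j$ needs
at least $\rk_RM_j$ generators. So
$\ell(I^kE_j/I^{k+1}E_j)\ge\nu_R(I^kE_j)\ge\rk_RM_j$. By
\eqref{eq:rank}, $\rk_RM_j/b_j$ tends to $1/\rk_AR>0$, a contradiction.
\end{proof}

\subsection{The generic fibre}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Since $C$ is $p$-torsion-free,
$\Ext^i_T(C,\ol\sM)=\Ext^i_{\ol T}(\ol C,\ol\sM)$. This vanishes for
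$i<m-3$. Multiplication by $\pi$ on $\sM$ therefore gives an exact
sequence of $C$-objects
\[
 0\to\sQ\xrightarrow{\pi}\sQ\to\sQ'\to\sS\xrightarrow{\pi}\sS\to\sS'.
\]
By Lemma~\ref{koszul}(a), $\sS$ and $\mathsf H_i=\HH_i(\uu;\sQ)$ lie in
$\cA$. Moreover $\mathsf H_i=0$ for $i\ge2$, and $\mathsf H_1$ embeds in
$\sS$. Since $\sS/\pi\sS$ embeds in $\sS'$, \eqref{eq:rho} and
Proposition~\ref{frobenius} give
\[
 \rho(\mathsf H_1)\le\rho(\sS)\le\lambda(\sS')\le\delta_q^3\chi .
\]

The cokernel of $\sQ/\pi\sQ\hookrightarrow\sQ'$ is $\sS[\pi]\in\cA$, so
$\chi=\chi(\uu;\sQ/\pi\sQ)$. There are exact sequences
\[
 0\to\mathsf H_i/\pi\mathsf H_i\to\HH_i(\uu;\sQ/\pi\sQ)\to
 \mathsf H_{i-1}[\pi]\to0 .
\]
With \eqref{eq:rho} they show that
$\chi=\rho(\mathsf H_0)-\rho(\mathsf H_1)\le\rho(\mathsf H_0)$.
Lemma~\ref{return} now yields
\[
 \theta\chi\le\theta\rho(\mathsf H_0)\le\rho(\mathsf H_1)
 \le\delta_q^3\chi .
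\]
Since $\chi>0$ by Lemma~\ref{positive}, this contradicts \eqref{eq:q}.
So $R$ has no weakly lim Cohen--Macaulay sequence. The remaining
assertions about $T$ are Proposition~\ref{cones}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m=D-1$, with $\kappa=1$ for (d) and $\kappa=3$ for (e). Let $R$ be
a cover given by Proposition~\ref{cover}, of a level satisfying
\eqref{eq:q}. It is a complete normal local domain of dimension $D$ and
mixed characteristic, with residue field $\Bbbk$. Part (a) is
Theorem~\ref{criterion}.

The ring $R/IR$ is finite over $W$. So only finitely many nonmaximal
primes contain $IR$; they have height $D-1$ and do not contain $p$.
Proposition~\ref{cover}(a) now gives (c). At each of these primes $\pp$,
the homomorphism $T_I\to R_\pp$ is regular, by
Proposition~\ref{cover}(b) and excellence. Since $T_I$ is a localization
of $T[1/p]$, parts (b) and (e) follow from Proposition~\ref{cones}(b).
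Part (d) follows from (b) and Proposition~\ref{cover}(c).
\end{proof}

\section{Scope and open questions}\label{sec:scope}

\subsection{Scope}
Theorem~\ref{main} implies \cite[Theorem~1.4(b)]{AC1} and the
nonexistence assertion of \cite[Theorem~C]{AC2}. Part (a) is equivalent
to a bound $\chi_1(\xx;M)\ge\eta\,\nu_R(M)$ for all finite modules $M$,
with $\eta>0$ depending on $R$ and $\xx$. The proof gives no explicit
value of $\eta$. Unlike \cite[Theorem~C]{AC2}, it also gives no
uniformity in $p$.

Anghel and Chindea ask for a mixed-characteristic counterexample with an
isolated singularity \cite[Section~8.3, Question~(4)]{AC1}.
Theorem~\ref{main} isolates the non-Cohen--Macaulay point, and it makes
the singular locus a curve in every dimension. It does not answer their
question, since the argument uses the singular points of the generic
fibre.

\subsection{Remaining questions}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
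\item \emph{Canonical singularities.} Can (d) and (e) of
Theorem~\ref{main} hold for the same ring? Our Gorenstein cones are not
rational, because the divisor $\lfloor\Delta\rfloor=K_P$ contributes a
class of degree one to their top local cohomology.
\item \emph{Complete intersections.} Let $R$ be a complete local domain
of mixed characteristic with perfect residue field. If $R[1/p]$ is
locally a complete intersection, does $R$ have a lim Cohen--Macaulay
sequence?
\end{enumerate}

\end{document}
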